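# Weak treewidth backdoors in linear time beyond semi-ladder-freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier, Ganian, Gründel, Sharma and Wietheger showed that weak backdoors to bounded treewidth can be found in linear time in formulas without large semi-ladders. We obtain linear time for the strictly larger class of formulas without large co-matchings and double ladders, with a single-exponential dependence on the backdoor size. For target treewidth at least 2, this is exactly the tractable case among classes closed under a few elementary operations, unless FPT = W[1]. We also show that the problem is W[1]-hard on a class that is monadically stable and has bounded twin-width, which answers two questions of the same authors.

## 1. Introduction

A *formula* $\varphi$ consists of a set of variables and a multiset of clauses, each a set of literals. Its size $|\varphi|$ counts variables, clauses and literal occurrences. Its *incidence graph* $G_\varphi$ joins each clause to the variables occurring in it. For a consistent set $X$ of literals, $\varphi[X]$ arises by deleting the clauses that meet $X$ and the variables of $X$.

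The set $X$ is a *weak $(k,t)$-backdoor* if $|X|\le k$, $\varphi[X]$ is satisfiable, and $G_{\varphi[X]}$ has treewidth at most $t$. In the problem $\mathrm{WB}_t$ we are given $\varphi$ and $k$. We must output such a backdoor together with a satisfying assignment, or report that no such backdoor exists.

Clauses $C_1,\dots,C_d$ form

- a *semi-ladder* of order $d$ if there are literals $x_1,\dots,x_d$ with $x_i\notin C_i$ for all $i$, and $x_i\in C_j$ for all $i<j$;
- a *co-matching* of order $d$ if there are literals $x_1,\dots,x_d$ with $x_i\in C_j\iff i\ne j$;
- a *double ladder* of order $d$ if there are literals $x_1,\dots,x_d,y_1,\dots,y_d$ with $x_i\in C_j\iff i<j$ and $y_i\in C_j\iff i>j$.

Call a formula **$d$-tame** if it has no co-matching and no double ladder of order $d$.

### Previous results

$\mathrm{WB}_1$ is W[2]-hard in general [GS12]. Fomin et al. [FLM+15] solved $\mathrm{WB}_t$ in linear time for fixed $k$ and bounded clause length. Lokshtanov, Panolan and Ramanujan [LPR22] solved it in time $f(k,t)|\varphi|^{O(d)}$ when $G_\varphi$ is $K_{d,d}$-free.

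The best result to date is the main theorem of Dreier et al. [DGG+26]: for fixed $d,k,t$, linear time suffices on formulas with no semi-ladder of order $d$. Their dependence on $d$ and $k$ comes from counting logical types and is not explicit. They leave open the cases of monadically stable classes and of bounded twin-width. The later work [BMSS26] concerns strong backdoors.

For $t=0$ and monotone formulas, the problem is Hitting Set, or dually Set Cover. This case is solvable in time $k^{O(dk)}|\varphi|^{O(1)}$ when semi-ladders of order $d$ are excluded [Gui25]; see also [FPST19]. Cheng, Mock and Rossmanith [CMR26] showed that Dominating Set and Set Cover remain fixed-parameter tractable when only co-matchings and double ladders are excluded. Their bound for Dominating Set is quadratic in the number of vertices.

### New results

Throughout, $t\ge0$ is fixed, and algorithms and $O(\cdot)$-constants may depend on $t$. The numbers $k$ and $d$ are part of the input. All algorithms are deterministic. In running times, read $k$ as $\max(k,2)$.

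**Theorem 1.** $\mathrm{WB}_t$ can be solved on $d$-tame formulas in time $k^{O(d^2k^5)}\,|\varphi|$.

Co-matchings and double ladders are semi-ladders, so Theorem 1 implies the main theorem of [DGG+26]. It is strictly more general. For example, a formula whose clauses are pairwise nested or disjoint is $3$-tame, but may contain arbitrarily large semi-ladders. Also, the conjunction of a $d$-tame and a $d'$-tame formula is $(d+d')$-tame.

On the class of [DGG+26] we match the dependence known for Set Cover.

**Theorem 2.** $\mathrm{WB}_t$ can be solved in time $k^{O(dk)}\,|\varphi|$ on formulas with no semi-ladder of order $d$.

Call a class of formulas *robust* if it is closed under the following operations:

- renaming variables and flipping their polarities;
- deleting a clause, an unused variable, or all occurrences of a literal;
- taking disjoint unions;
- adding a clause of length two, on old or new variables;
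- adding a new variable to one clause.

**Theorem 3.** Let $t\ge2$ and let $\mathcal C$ be robust. If there is a $d$ such that all formulas of $\mathcal C$ are $d$-tame, then $\mathrm{WB}_t$ is solvable on $\mathcal C$ in time $f(k)|\varphi|$. Otherwise it is W[1]-hard on $\mathcal C$.

The robust closure of a class of $d$-tame formulas is $(d+4)$-tame (Section 6). So every class covered by Theorem 1 lies in a tractable robust class.

**Theorem 4.** For every $t\ge1$, $\mathrm{WB}_t$ is W[1]-hard on a class of formulas whose signed incidence graphs are first-order transductions of planar graphs. This class is monadically stable and has bounded twin-width.

We do not claim that our exponents are optimal, or that Theorem 3 holds for $t\le1$.

### Method and credit

Section 3 shows that every formula has either a convenient tree decomposition or an obstruction of size $O(k^2)$. It replaces protrusion replacement by one call to an algorithm of Korhonen [Kor25]. Degree weights were used for this problem in [FLM+15], unbreakability in [LPR22], and the passage from many heavy variables to a dense subgraph in [DGG+26].

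Branching on obstructions need not have bounded depth in tame formulas. Section 4 overcomes this by deleting clauses, in linear time and without changing the set of backdoors, until the formula is biclique-free. It uses domination cores [DK09] and the redundancy test of [CMR26]. Section 5 finishes with a search in the style of progressive exploration [FPST19].

## 2. Preliminaries

"Backdoor" means weak $(k,t)$-backdoor. For a consistent set $X$ of literals, let $S_X$ consist of the variables of $X$ and the clauses meeting $X$. Thus $G_{\varphi[X]}=G_\varphi-S_X$. Call $X$ a *modulator* if $|X|\le k$ and $G_\varphi-S_X$ has treewidth at most $t$.

Deleting clauses does not change the variable set. It preserves modulators and backdoors. Tameness is preserved by deleting clauses and by passing to $\varphi[X]$.

An $n$-vertex graph of treewidth $w$ has at most $wn$ edges, and $K_{t+1,t+1}$ has treewidth $t+1$. In linear time one can test whether a formula has incidence treewidth at most $t$ and, if so, solve it by the standard dynamic program [Bod96, SS10]. Hence it suffices to find the backdoor, and the case $k=0$ is easy.

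Besides Ramsey's theorem and the Sauer–Shelah lemma, our algorithms use three published results.

**Fact A** [Kor25]. For fixed $a$, one can compute in linear time a tree decomposition of a graph $G$ with the following properties.

1. Adjacent bags share fewer than $a$ vertices.
2. If $B$ is a bag, $L\subseteq V(G)$, and fewer than $a$ vertices of $L$ have a neighbour outside $L$, then $|B\cap L|<a$ or $|B\setminus L|<a$.

**Fact B** [Cou90, BFL+16]. Fix an $\mathrm{MSO}_2$-definable property of labelled graphs, and consider graphs with an ordered boundary of bounded size. Call two of them equivalent if their boundaries induce the same labelled graph, and gluing any third graph to them along this boundary gives two graphs that agree on the property. This equivalence has finitely many classes.

**Fact C** (skew Bollobás inequality [Fra82]). Let $A_1,\dots,A_R$ be sets of size at most $q$, and let $Z_1,\dots,Z_R$ be sets of size at most $p$. If $Z_i\cap A_i=\emptyset$ for all $i$, and $Z_i\cap A_j\ne\emptyset$ for all $i<j$, then $R\le\binom{p+q}{p}$.

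## 3. Two lemmas for arbitrary formulas

Let $k\ge1$ and $a=2t+3$. A tree decomposition is *narrow* if adjacent bags share fewer than $a$ vertices and every bag has fewer than $34a^4k$ vertices. An *obstruction* is a set of variables and clauses that meets $S_X$ for every modulator $X$.

**Lemma 5.** For any formula $\varphi$, one can compute in time $O(|\varphi|)$ either a narrow decomposition of $G=G_\varphi$ or an obstruction of size $O(k^2)$.

*Proof.* Apply Fact A. If the result is not narrow, fix a bag $B$ with $|B|\ge34a^4k$. For every component $U$ of $G-B$, the neighbourhood $N(U)$ lies in the intersection of $B$ with an adjacent bag. So $|N(U)|<a$.

*Weights.* Let $H$ be the graph on $B$ in which two vertices are adjacent if they are adjacent in $G$ or lie in a common set $N(U)$. The *items* are the vertices and edges of $H$. Let $M$ be their number. Each item has a *support*:

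- A vertex $v$ has support $\{v\}$.
- An edge that belongs to $G$ has its two ends as support.
- For any other edge $e$, fix a component $U_e$ with $e\subseteq N(U_e)$. The support is $N(U_e)$.

Let $w(v)$ be the number of items whose support contains $v$. Then $w$ vanishes outside $B$, the total weight is at most $aM$, and $w(v)\ge\deg_H(v)+1$ for $v\in B$. All of this is computable in linear time, using radix sort to remove repeated edges.

**Claim.** Every modulator $X$ satisfies $w(S_X)\ge M/(18a^3)$.

Write $S=S_X$ and $\omega=w(S)$. Call a component $U$ *clean* if it contains no variable of $X$ and $N(U)\cap S=\emptyset$. A clean component avoids $S$, because every clause in $S$ is adjacent to a variable of $X$. So the subgraph $G'$ induced by $B\setminus S$ and the clean components has treewidth at most $t$.

Let $Q$ be the set of vertices of $G'$ with a neighbour outside $G'$. Each vertex of $Q$ is an $H$-neighbour of a vertex of $S\cap B$, or lies in $N(U)$ for one of the at most $k$ components containing a variable of $X$. Hence
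$$|Q|+|S\cap B|\le\omega+ka. \tag{1}$$

Take a tree decomposition of $G'$ of width at most $t$ whose tree has maximum degree at most 3. Mark nodes as follows.

- Mark a central node: one such that each branch at it contains at most $|B|/2$ vertices of $B$ outside its bag.
- For each vertex of $Q$, mark one node whose bag contains it.
- Then mark all nodes of degree 3 in the smallest subtree containing the nodes marked so far.

At most $2(|Q|+1)$ nodes are marked. Removing them leaves at most $6(|Q|+1)$ subtrees, each adjacent to at most two marked nodes.

Let $L$ be the union of the bags of one such subtree. If $v\in L$ has a $G$-neighbour outside $L$, then $v$ also occurs in a bag outside the subtree. Indeed, either that neighbour is in $G'$, or $v\in Q$. So $v$ lies in one of the adjacent marked bags, and there are at most $2t+2<a$ such vertices. The central node ensures $|B\setminus L|\ge|B|/2-t-1\ge a$. By Fact A, $|B\cap L|<a$.

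These sets $L$ and the marked bags cover $B\setminus S$. With (1) we get
$$|B|\le 8a(|Q|+1)+|S\cap B|\le 8a(\omega+ka+1). \tag{2}$$

Next we count the edges of $H$. At most $\omega$ of them have a support meeting $S$. At most $ka^2$ of them have a variable of $X$ in $U_e$. Every other edge belongs to $G'$ or joins two neighbours of a clean component.

Contract each clean component of $G'$ to a vertex, and take a tree decomposition of the result of width at most $t$. In its bags, replace each contracted vertex by its neighbourhood. This gives a tree decomposition, with bags of size at most $a(t+1)$, of a graph on $B\setminus S$ that contains all these other edges. So there are at most $a(t+1)|B|$ of them. By (2),
$$M\le\omega+ka^2+a^2|B|\le 9a^3\omega+17a^4k.$$
Since $M\ge|B|\ge34a^4k$, the claim follows.

*Finding the obstruction.* Put
$$\alpha=\frac1{18a^3k},\qquad r=\frac{4a^2}{\alpha},\qquad \beta=\frac{\alpha}{4r}.$$
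Let $V_0=\{v:w(v)\ge\beta M\}$. Then $|V_0|\le a/\beta=O(k^2)$. Let $w'$ be zero on $V_0$ and equal to $w$ elsewhere. Call a variable $x$ *heavy* if $w'(N[x])\ge\alpha M$.

The set $S_X$ is covered by the closed neighbourhoods of the at most $k$ variables of $X$. So by the claim, for every modulator $X$, the set $S_X$ meets $V_0$ or contains a heavy variable. If there are fewer than $r$ heavy variables, output them together with $V_0$.

Otherwise let $Y$ be a set of $r$ heavy variables. Then
$$\sum_{\text{clauses }C}w'(C)\,|N(C)\cap Y|\ \ge\ r(\alpha-\beta)M\ \ge\ r\alpha M/2.$$
Clauses with fewer than $a$ neighbours in $Y$ contribute at most $a^2M=r\alpha M/4$ in total. Every clause contributes at most $\beta Mr=\alpha M/4$. So there is a set $Y'$ of $r$ clauses that each have at least $a$ neighbours in $Y$.

The graph $G[Y\cup Y']$ has $2r$ vertices and at least $ar>2tr$ edges, so its treewidth exceeds $t$. Thus $Y\cup Y'$ is an obstruction, and we output it. Each step takes linear time. ∎

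Given lists $P_1,\dots,P_j$ of literals with $j\le k$, a *list backdoor* is a backdoor $\{\ell_1,\dots,\ell_j\}$ with $\ell_i\in P_i$ and with the $\ell_i$ on distinct variables.

**Lemma 6.** Given $\varphi$, lists, and a narrow decomposition with $O(|\varphi|)$ nodes, one can find a list backdoor, or report that there is none, in time $k^{O(k)}|\varphi|$.

*Proof.* A *marked formula* is a formula $\psi$ with a consistent set $X$ of literals of any size. View it as $G_\psi$ with signs on the edges, and with each vertex labelled "clause", "unassigned", "true" or "false". Call it *good* if $\psi[X]$ is satisfiable and has incidence treewidth at most $t$.

Treewidth at most $t$ is characterized by finitely many forbidden minors. So goodness is defined by an $\mathrm{MSO}_2$ sentence that depends only on $t$. By Fact B, marked formulas with fewer than $a$ boundary vertices fall into $O(1)$ classes.

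We build into the algorithm a representative of each class, and a finite set of glued graphs that distinguish the classes. The class of a given marked formula is then computable in linear time, by $O(1)$ goodness tests. Replacing a glued part by an equivalent one preserves the class of the whole.

Root the decomposition. For a node $u$, let $\sigma_u$ be the intersection of its bag with its parent's bag, taken to be empty at the root. Let $G_u$ be induced by the bags at and below $u$, with boundary $\sigma_u$. Whenever several children of a node have the same set $\sigma$, hang them below a binary tree of new nodes with bag $\sigma$. Now every node has $k^{O(1)}$ children.

The table of $u$ contains the pairs $(J,\tau)$, with $J\subseteq[j]$, such that some marking of $G_u$ of class $\tau$ has the following form. On $\sigma_u$ it is arbitrary. Outside $\sigma_u$ it selects exactly some literals $\ell_i\in P_i$, $i\in J$, on distinct variables. If $J=\emptyset$, then $\tau$ is determined by the marking of $\sigma_u$.

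To compute the table, enumerate a marking of $\sigma_u$ and, for each index $i$, one of these options:

- $i$ is unused;
- $\ell_i$ is a specified literal of $P_i$ on a bag variable outside $\sigma_u$, with distinct variables for distinct $i$;
- $i$ is passed to a specified child.

There are $k^{O(k)}$ choices. Each fixes the marking of the bag and a set $J_v$ for every child $v$. Next enumerate, for every child, an entry $(J_v,\tau_v)$ that agrees with this marking. At most $k$ children have $J_v\ne\emptyset$, so there are $2^{O(k)}$ combinations. For each combination, glue the representatives of the $\tau_v$ to the bag, compute the class of the result, and record it with the set of used indices.

This produces exactly the table of $u$, in time $k^{O(k)}$. A list backdoor exists if and only if the root has an entry $([j],\tau)$ with $\tau$ good. Back-pointers recover it. ∎

**Proof of Theorem 2.** We combine these lemmas with the list branching of [Gui25, DGG+26]. For each $j\le k$, search for a list backdoor, starting with $j$ lists that contain all literals.

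A call fails if some list is empty. Otherwise it deletes every clause that contains an entire list. This does not change $\varphi[X]$ for any choice $X$ from the lists. It then applies Lemma 5. If it obtains a narrow decomposition, it finishes by Lemma 6. If it obtains an obstruction, it branches over all its elements $v$ and all remaining indices $i$:

- If $v$ is a clause, replace $P_i$ by $P_i\cap v$.
- If $v$ is a variable, choose a literal $\ell\in P_i$ on $v$ and fix $\ell_i=\ell$. Pass to $\varphi[\ell]$, drop $P_i$, and remove both literals of $v$ from the other lists.

A solution of a branch gives a solution of its parent. By the definition of an obstruction, every solution of the parent survives in some branch.

Suppose one list is cut successively by clauses $C_1,\dots,C_m$. Just before the $i$-th cut it contains a literal $x_i\notin C_i$, because $C_i$ was not deleted. This literal lies in $C_1,\dots,C_{i-1}$. In reverse order these clauses form a semi-ladder of the input formula, so $m<d$.

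The search tree therefore has depth at most $dk$ and degree $O(k^3)$. Each node costs $k^{O(k)}|\varphi|$. ∎

## 4. Sparsifying tame formulas

In this section $\varphi$ is $d$-tame and $k\ge1$. Put
$$s=k+t+1,\qquad h=(4k^2)^{4k^2d},\qquad D=4s+(t+1)h.$$

The *trace* of a literal on a family $F$ of clauses is the set of clauses of $F$ that contain it. A subfamily $F'\subseteq F$ is a *basis* of $F$ if every set of at most $k$ literals, consistent or not, that meets all clauses of $F'$ meets all clauses of $F$. A clause $C\in F$ is *redundant* if $F\setminus\{C\}$ is a basis of $F$.

The next lemma is essentially from [CMR26].

**Lemma 7.** Let $F$ be a family of clauses of $\varphi$.

1. The literals have at most $(|F|+1)^d$ distinct traces on $F$.
2. If $F$ has no redundant clause, then $|F|<h$.

*Proof.* If the traces shatter $d$ clauses, these clauses form a co-matching. So part 1 follows from the Sauer–Shelah lemma.

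For part 2, suppose $|F|\ge h$. For each $C_i\in F$ there is a $k$-tuple $X_i$ of literals that misses $C_i$ and meets all other clauses of $F$. Colour each pair $i<j$ by positions $\lambda,\mu$ with $X_i[\lambda]\in C_j$ and $X_j[\mu]\in C_i$, together with the truth values of "$X_j[\lambda]\in C_i$" and "$X_i[\mu]\in C_j$".

There are $c=4k^2$ colours and $h=c^{cd}$. So Ramsey's theorem gives a monochromatic set of $d$ indices. On it put $x_i=X_i[\lambda]$ and $y_i=X_i[\mu]$. If either truth value is true, then the $x_i$ or the $y_i$ witness a co-matching. Otherwise they together witness a double ladder. Both contradict tameness. ∎

**Lemma 8.** A basis of $F$ with fewer than $h$ clauses can be computed in time $h^{O(dk)}\sum_{C\in F}(|C|+1)$.

*Proof.* Sort $F$ by increasing length with counting sort, and insert the clauses one at a time. After each insertion, delete redundant clauses one by one until none is left. The current family is always a basis of the clauses seen so far.

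When $C$ is inserted, the family has at most $h$ clauses by Lemma 7, and none is longer than $C$. So its set of traces can be computed in time $h^{O(1)}(|C|+1)$. Redundancy is then decided by trying all unions of at most $k$ traces, of which there are $h^{O(dk)}$. ∎

**Reduction rule.** Let $F$ be a family of clauses that have $s$ variables in common. For $i=1,\dots,t+1$, compute a basis $F_i$ of $F\setminus(F_1\cup\dots\cup F_{i-1})$ by Lemma 8. Delete all clauses of $F$ that lie in no $F_i$.

Fewer than $(t+1)h$ clauses of $F$ remain.

**Lemma 9.** The rule does not change the set of backdoors.

*Proof.* Deleting clauses preserves backdoors. Conversely, let $X$ be a backdoor of the reduced formula, and suppose it misses a deleted clause. Then it misses a clause in each of the disjoint families $F_1,\dots,F_{t+1}$. These $t+1$ clauses share at least $s-k=t+1$ unassigned variables. They give a $K_{t+1,t+1}$ in the residual graph, which is impossible. So $X$ meets every deleted clause, and the two residual formulas coincide. ∎

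It remains to find enough applications of the rule in linear time.

**Lemma 10.** In time $h^{O(dk)}|\varphi|$ one can compute one of the following:

1. a set of fewer than $4ks$ variables such that every modulator uses one of them;
2. a formula, obtained from $\varphi$ by deleting clauses, that has the same backdoors and in which no $D$ clauses have $4s$ variables in common.

*Proof.* **Phase 1: forming bundles.** We set aside disjoint families of clauses, called *bundles*. Each bundle is a single clause or has $s$ variables in common.

Let $\Gamma$ be the largest subgraph of minimum degree at least $4s$ in $G_\varphi$ minus the bundled clauses. It is an induced subgraph, found by repeatedly removing vertices of smaller degree. While $\Gamma$ is nonempty, perform the following round.

Let $m=|E(\Gamma)|$, so $|V(\Gamma)|\le m/(2s)$. Give each clause of $\Gamma$ its degree in $\Gamma$ as weight, and give all other clauses weight zero. The total weight is $m$. Call a variable *frequent* if the clauses containing it weigh at least $m/(2k)$.

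Let $X$ be a modulator. Removing from $\Gamma$ the clauses that meet $X$ leaves a graph of treewidth at most $t+k<s$, which has at most $m/2$ edges. So these clauses weigh at least $m/2$, and $X$ uses a frequent variable.

Apply the first applicable case.

- *Some clause weighs at least $m/(8ks)$.* Make it a bundle.
- *There are fewer than $4ks$ frequent variables.* Output them as outcome 1.
- *There is a set $Y$ of $4ks$ frequent variables.* The sum of $\mathrm{weight}(C)\,|N(C)\cap Y|$ over all clauses is at least $2sm$. Clauses with fewer than $s$ neighbours in $Y$ contribute at most $sm$. So the other clauses of $\Gamma$ weigh at least $sm/|Y|=m/(4k)$. Group them by their first $s$ neighbours in $Y$, and make each group a bundle. This creates $k^{O(k)}$ bundles.

A variable outside $\Gamma$ has fewer than $4s$ neighbours in $\Gamma$, by maximality. So if the first case does not apply, all frequent variables lie in $\Gamma$. A round therefore inspects only $\Gamma$. It takes time $k^{O(1)}m$, including the update of $\Gamma$.

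Each completed round multiplies $m$ by at most $1-1/(8ks)$. Hence Phase 1 takes time $k^{O(1)}|\varphi|$ and creates $k^{O(k)}\log|\varphi|$ bundles. At its end, no $4s$ unbundled clauses have $4s$ variables in common.

**Phase 2: reducing each bundle.** Apply the rule to every bundle with more than one clause. The bundles are disjoint, so this takes time $h^{O(dk)}|\varphi|$. Let $F^*$ be the family of bundled clauses that remain. Then $z:=|F^*|\le h^{O(1)}\log|\varphi|$.

**Phase 3: reducing across bundles.** The *type* of a variable is the pair of traces of its two literals on $F^*$. Partition refinement groups the variables by type in linear time. Choose $s$ representatives of each type, or all its variables if there are fewer. By Lemma 7 there are at most $s(z+1)^{2d}$ representatives.

For every set of $s$ representatives in turn, apply the rule to the remaining clauses of $F^*$ that contain them all. Being a basis depends only on the set of traces. So the bases can be computed on the clauses restricted to the representatives. The total time for these applications is
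$$\big(h(z+1)\big)^{O(dk)}\le h^{O(dk)}(\log|\varphi|)^{O(dk)}\le h^{O(dk)}|\varphi|.$$
Here we used $(\ln x)^q\le q!\,x$ and $dk\le h$.

Any $s$ variables can be replaced by $s$ representatives of the same types. So now fewer than $(t+1)h$ remaining clauses of $F^*$ contain any given $s$ variables. Together with the conclusion of Phase 1, fewer than $D$ clauses contain any given $4s$ variables. By Lemma 9 we have outcome 2. ∎

## 5. Proof of Theorem 1

We describe a procedure that runs in time $h^{O(dk^3)}|\varphi|$. It either finds a backdoor, or returns a set $W$ of $h^{O(dk^2)}$ variables such that every backdoor uses one of them.

This suffices. In the second case, recurse on $(\varphi[\ell],k-1)$ for each literal $\ell$ on a variable of $W$, and solve $k=0$ directly. The recursion has $h^{O(dk^3)}$ nodes. So the total time is
$$h^{O(dk^3)}|\varphi|=k^{O(d^2k^5)}|\varphi|.$$

**The procedure.** Apply Lemma 10. In outcome 1 we are done. In outcome 2, replace $\varphi$ by the new formula and set $W=\emptyset$. We then build families $Z_1,Z_2,\dots$ of clauses, one per round.

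In round $r$, partition the literals into *cells* according to their traces on $Z=Z_1\cup\dots\cup Z_{r-1}$. A cell is *light* if its trace has fewer than $D$ clauses. A *guess* is a tuple of at most $k$ light cells, with repetitions allowed, such that the union $A$ of their traces meets each of $Z_1,\dots,Z_{r-1}$.

For every guess, apply Lemma 5 to $\varphi-A$, the formula without the clauses of $A$. There are two cases.

- *Some guess yields an obstruction.* Choose one such guess and put $A_r=A$. Let $Z_r$ be the clauses of the obstruction, and add its variables to $W$. Start round $r+1$.
- *Every guess yields a narrow decomposition.* This includes the case that there is no guess. For every guess, apply Lemma 6 to $\varphi-A$ with the guessed cells as lists. If a list backdoor is found, return it. Otherwise add to $W$ the variables of all cells that are not light, and return $W$.

**Correctness.** A returned list backdoor $X$ meets every clause of $A$. So $\varphi[X]=(\varphi-A)[X]$, and $X$ is a backdoor of $\varphi$.

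Suppose $W$ is returned, but some backdoor $X$ uses no variable of $W$. For each $i$, the set $X$ is a modulator of $\varphi-A_i$ and uses no variable of the $i$-th obstruction. So it meets a clause of $Z_i$. Moreover, in the last round all its literals lie in light cells. These cells therefore form a guess, and $X$ is a list backdoor for that guess. Then Lemma 6 would have found a list backdoor, a contradiction.

**Running time.** We have $|A_i|\le kD$ and $|Z_i|\le p$ for some $p=O(k^2)$. Since $Z_i$ consists of clauses of $\varphi-A_i$, we have $Z_i\cap A_i=\emptyset$. By the definition of a guess, $Z_i\cap A_j\ne\emptyset$ for $i<j$. By Fact C, the number of rounds is at most
$$1+\binom{kD+p}{p}=h^{O(k^2)}.$$

Thus $|Z|\le h^{O(k^2)}$ throughout. By Lemma 7, each round has $h^{O(dk^2)}$ cells, and hence $h^{O(dk^3)}$ guesses. Each guess costs $k^{O(k)}|\varphi|$.

Finally, the variables of a cell that is not light are common to $D$ clauses. By outcome 2 of Lemma 10, there are fewer than $4s$ of them. So $|W|\le h^{O(dk^2)}$. ∎

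## 6. Hardness

We write $\ell\to\ell'$ for the clause $\bar\ell\vee\ell'$. We use that Multicoloured Clique and Grid Tiling with $\le$ are W[1]-hard [CFK+15, Chapters 13 and 14].

We first justify the remark after Theorem 3. Consider a co-matching of order $d+4$, or a double ladder of that order without the literals $x_{d+3},x_{d+4},y_1,y_2$. Either pattern is connected, each of its literals lies in at least two of its clauses, and each of its clauses contains at least three of its literals. None of the five operations can create such a pattern. Since either pattern contains a co-matching or double ladder of order $d$, the robust closure of a $d$-tame class is $(d+4)$-tame.

### Proof of Theorem 3

The first statement follows from Theorem 1. For the second, $\mathcal C$ has co-matchings of all orders or double ladders of all orders.

**Gadgets.** For every $n\ge2$ we find in $\mathcal C$ a formula on variables $x_1,\dots,x_n,y_1,\dots,y_n$ with two properties.

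- (G1) For every $i$, the set $\{x_i,y_i\}$ meets all clauses.
- (G2) If a satisfying assignment makes at most one $x$-variable and at most one $y$-variable true, then it makes some $x_i$ and $y_j$ true with $i\le j$.

A co-matching of order $2n$ contains one of order $n$ whose literals are on distinct variables. Delete everything else, make these literals positive, and add a new variable to each clause. This gives the clauses
$$y_r\vee\bigvee_{i\ne r}x_i\qquad(1\le r\le n).$$

In a sufficiently large double ladder, choose clause indices $j_0<\dots<j_n$ with at least $4n$ indices strictly between consecutive ones. From each gap pick one $x$-literal and one $y$-literal. The $x$-literals are pairwise distinct, and so are the $y$-literals. So we can greedily pick them on $2n$ distinct variables. Deleting everything else and renaming gives the clauses
$$\bigvee_{i\le r}x_i\ \vee\ \bigvee_{i>r}y_i\qquad(0\le r\le n).$$

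Both formulas satisfy (G1) and (G2).

To *link* two lists of variables $(u_i)_{i\le n}$ and $(v_i)_{i\le n}$, add a fresh gadget and the clauses $x_i\to u_i$ and $y_i\to v_i$. Then do the same with the two lists exchanged. If at most one variable of each list is true, (G2) forces exactly one true variable in each, at the same index.

To *guard* a list $z_1,\dots,z_n$, add new variables $q_1,\dots,q_n$ and the clauses
$$z_i\to q_i\ \ (i\le n),\qquad q_i\to q_{i+1}\ \ \text{and}\ \ q_i\to\bar z_{i+1}\ \ (i<n).$$
These force that at most one $z_i$ is true, and that the *output* $q_n$ is true if some $z_i$ is. Every assignment with at most one true $z_i$ extends by setting $q_i=z_1\vee\dots\vee z_i$.

**Reduction.** Take a Multicoloured Clique instance with classes $V_1,\dots,V_\kappa$, where $\kappa\ge3$. Let $E_{ij}=E_{ji}$ be the edges between $V_i$ and $V_j$. By adding isolated edges, assume that all these sets have at least two elements.

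For every ordered pair $i\ne j$, do the following.

- Create variables $v^{ij}$ for $v\in V_i$, and guard them.
- Create variables $e^{ij}$ for $e\in E_{ij}$.
- For each $v\in V_i$ incident with $E_{ij}$, guard the list of the $e^{ij}$ with $v\in e$. Let its output imply $v^{ij}$.

Link $(e^{ij})_e$ with $(e^{ji})_e$, and $(v^{ij})_v$ with $(v^{ij'})_v$, for all distinct $i,j,j'$. Let $k=O(\kappa^3)$ be four times the number of links. The formula is a disjoint union of gadgets with binary clauses added, so it belongs to $\mathcal C$.

A satisfying assignment selects one vertex in each $V_i$ and one edge in each $E_{ij}$, and each selected edge joins selected vertices. So it gives a clique.

Conversely, a clique gives a satisfying assignment in which each link has exactly four true gadget variables, namely those with the selected index. By (G1), these $k$ literals meet all gadget clauses. The binary clauses, viewed as edges between variables, form a graph whose blocks are edges and triangles. Their incidence graph is its subdivision, which has treewidth at most $2$. So these $k$ literals form a backdoor. ∎

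### Proof of Theorem 4

An instance of Grid Tiling with $\le$ has $\kappa^2$ unknowns $\xi_v$, where $\kappa$ is the parameter. Each unknown occurs in at most four constraints, all of the form $g(\xi_v)\le f(\xi_u)$. By repeating values, assume that all unknowns range over $[n]$, all functions $f,g$ map $[n]$ to $[n]$, and $n\ge5\kappa^2+t+1$.

**Reduction.** A *group* is a list of $n$ new variables. Each unknown gets a *master* group, and one *port* group for each constraint containing it. Let $k\le5\kappa^2$ be the number of groups. Add $t+1$ copies of each of these *long* clauses:

- $z_1\vee\dots\vee z_n$, for every group $z$;
- $y_j\vee\bigvee_{i\ne j}z_i$, for every master $z$, every port $y$ of the same unknown, and every $j\in[n]$.

For a constraint $g(\xi_v)\le f(\xi_u)$, let $y$ and $y'$ be its ports at $u$ and $v$. Add new variables $q_0,\dots,q_n$ and, for $i\in[n]$, the implications
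$$q_{i-1}\to q_i,\qquad y_i\to q_{f(i)},\qquad y'_i\to\bar q_{g(i)-1}.$$
Let $m$ be the total number of implications. Replace each one by a chain of implications through $3m$ new variables. The incidence graph of the binary clauses is a forest.

**Correctness.** A backdoor must meet every long clause, since otherwise a $K_{t+1,t+1}$ survives. So it consists of exactly one positive literal from each group, and each port has the same index as its master. These indices define values $\xi_v$.

Conversely, every set of this form meets all long clauses and leaves a forest. If $y_i$ and $y'_j$ are selected, the implications of their constraint are satisfiable exactly when $g(j)-1<f(i)$, because the other port variables can be set to false. So a backdoor exists if and only if the tiling instance has a solution.

**Structure.** For each unknown $v$, take a star with leaves $(v,1),\dots,(v,n)$. Place all leaves and all $q$-variables on a line, with the leaves of each star consecutive. Draw the stars below the line without crossings.

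Draw the $m$ original implications as semicircles above the line, in general position. Here the leaf $(v,j)$ stands for the $j$-th variable of every port of $v$. Each semicircle has fewer than $m$ crossings. So the vertices of its chain can be placed along it such that the crossed edges are pairwise disjoint and each is crossed once. Replacing every crossing by a vertex gives a planar graph.

A first-order transduction depending only on $t$ recovers the signed incidence graph from this planar graph.

1. It undoes each crossing, using colours on the four neighbours of the crossing vertex.
2. It makes boundedly many copies of each leaf $(v,j)$. These represent the master variable, the port variables, and the long clauses of the second kind with index $j$. Copies of the star's centre represent the long clauses of the first kind.
3. It defines the incidences of the long clauses from the relations "same leaf" and "same star".
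4. It reads from colours the signs in the binary clauses, and the port at which each chain starts.

Planar graphs have bounded twin-width [BKTW22] and are monadically stable [AA14]. First-order transductions preserve bounded twin-width [BKTW22], and they preserve monadic stability because they compose. ∎

## References

- [AA14] H. Adler, I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. *European J. Combin.* 36, 2014.
- [BFL+16] H. Bodlaender, F. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. Thilikos. (Meta) Kernelization. *J. ACM* 63, 2016.
- [BKTW22] É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width I: tractable FO model checking. *J. ACM* 69, 2022.
- [BMSS26] O. Bilyk, A. Munduzbaev, R. Sharma, M. Siam. Strong backdoor to forests is FPT: tight linear-time FPT for essentially general SAT. arXiv:2611.12321.
- [Bod96] H. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.
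- [CFK+15] M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.
- [CMR26] C. Cheng, D. Mock, P. Rossmanith. On the impact of stability and the Helly property on the dominating set problem. arXiv:2607.17931.
- [Cou90] B. Courcelle. The monadic second-order logic of graphs I. *Inform. and Comput.* 85, 1990.
- [DGG+26] J. Dreier, R. Ganian, M. Gründel, R. Sharma, S. Wietheger. Solving SAT via treewidth backdoors in linear time: beyond sparsity. arXiv:2610.18540.
- [DK09] A. Dawar, S. Kreutzer. Domination problems in nowhere-dense classes. FSTTCS 2009.
- [FLM+15] F. Fomin, D. Lokshtanov, N. Misra, M. S. Ramanujan, S. Saurabh. Solving d-SAT via backdoors to small treewidth. SODA 2015.
- [FPST19] G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019.
- [Fra82] P. Frankl. An extremal problem for two families of sets. *European J. Combin.* 3, 1982.
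- [GS12] S. Gaspers, S. Szeider. Backdoors to acyclic SAT. ICALP 2012.
- [Gui25] S. Guillemot. Parameterized covering in semi-ladder-free hypergraphs. *ACM Trans. Comput. Theory*, 2025. arXiv:2311.00466.
- [Kor25] T. Korhonen. Linear-time algorithms for k-edge-connected components, k-lean tree decompositions, and more. STOC 2025. arXiv:2411.02658.
- [LPR22] D. Lokshtanov, F. Panolan, M. S. Ramanujan. Backdoor sets on nowhere dense SAT. ICALP 2022.
- [SS10] M. Samer, S. Szeider. Algorithms for propositional model counting. *J. Discrete Algorithms* 8, 2010.
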